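# Hölder stability for the dynamical Schrödinger equation on a simple manifold: a short proof by Santaló's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellassoued and Dos Santos Ferreira proved that, on a simple manifold, the Dirichlet-to-Neumann map of the dynamical Schrödinger equation determines a Lipschitz potential, or a conformal factor close to 1, with Hölder stability. We prove both results from one wave packet construction and one integral inequality. The proof uses no microlocal analysis, no Pestov identity, and no previous theorem on the ray transform or on boundary rigidity.

## 1. Introduction

Let $(M,g)$ be a smooth compact Riemannian manifold with boundary, of dimension $n\ge2$. Assume that it is *simple*: $\partial M$ is strictly convex, and $\exp_x:\exp_x^{-1}(M)\to M$ is a diffeomorphism for every $x$. Fix $T>0$ and put $\Sigma=(0,T)\times\partial M$.

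For a possibly complex $q\in L^\infty(M)$ and $f\in C_c^\infty(\Sigma)$, let $\Lambda_{g,q}f=\partial_\nu u|_\Sigma$, where $\nu$ is the outer normal and
$$(i\partial_t+\Delta_g+q)u=0,\qquad u|_{t=0}=0,\qquad u|_\Sigma=f .$$
Set
$$\|\Lambda-\Lambda'\|=\sup\big\{\|(\Lambda-\Lambda')f\|_{L^2(\Sigma)}:\ f\in C_c^\infty(\Sigma),\ \|f\|_{H^1(\Sigma)}\le1\big\}.$$

**Theorem.** *For every $M_0>0$ there are $C,\varepsilon>0$, depending only on $(M,g)$, $T$ and $M_0$, with the following properties.*

**(a)** *If $\|q_j\|_{W^{1,\infty}(M)}\le M_0$ for $j=1,2$ and $q_1=q_2$ on $\partial M$, then*
$$\|q_1-q_2\|_{L^2(M)}\le C\,\|\Lambda_{g,q_1}-\Lambda_{g,q_2}\|^{1/190}.$$

**(b)** *If $c\in C^\infty(M)$ is positive, $c=1$ near $\partial M$, $\|c\|_{C^4}\le M_0$ and $\|1-c\|_{C^0}\le\varepsilon$, then*
$$\|1-c\|_{L^2(M)}\le C\,\|\Lambda_{g,0}-\Lambda_{cg,0}\|^{1/38}.$$

This contains the two main results of Bellassoued and Dos Santos Ferreira [BD, Theorems 2 and 3]. Those theorems assert the same estimates with some exponent $s\in(0,1)$. In (b) they assume a bound in some $C^k$ and closeness in $C^1$. Our norm is at most the $H^1(\Sigma)\to L^2(\Sigma)$ operator norm used there.

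### Previous proofs

After a boundary regularity theory and a geometric optics construction, the proof in [BD] has two substantial ingredients.

1. Both parts use the estimate $\|f\|_{L^2}\le C\|I^*If\|_{H^1}$ of Stefanov and Uhlmann [SU1] for the geodesic ray transform $I$. This rests on Mukhometov's injectivity theorem [Mu] and on the fact that $I^*I$ is an elliptic pseudodifferential operator.
2. Part (b) needs a second ansatz with two phases, estimates for some two dozen remainder terms, and an absorption argument in which $k$ grows with $n$.

The results were later extended to magnetic potentials [B], time-dependent potentials [KT], and manifolds with hyperbolic trapped set [AG]. The last paper also weakens closeness in (b) to $C^0$. These proofs, and all others I know, take a stability theorem for the ray transform as an input. For the wave equation, [SU2] and [Mo] recover the metric by first recovering the boundary distance function and then applying a stability theorem for boundary rigidity.

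### What is new

The proof below removes both ingredients, and it does not need the boundary regularity theory.

- A single inequality (Lemma 1) bounds a conformal perturbation either by the change in boundary distances or by its ray transform. It follows in a few lines from Santaló's formula and the fact that geodesics minimize length. With a mollification argument (Lemma 2), it supplies all the integral geometry for both parts.
- A single leading-order wave packet gives the ray transform in (a) and the boundary distances in (b) (Proposition 3). There is no linearization in $c$ and no absorption. As a by-product, $k=4$ suffices in every dimension.

The exponents are not optimized. They are smaller than the values $1/8$ and $1/4$ that appear at the end of the calculations in [BD], which are not part of the statements there.

Several ideas are borrowed. Comparing conformal metrics through Santaló's formula is Croke's method [C], and estimates of a conformal factor by boundary distances go back to Mukhometov [Mu]. Ivanov [I] deduced injectivity of $I$ on smooth functions by perturbing the metric conformally. Lemma 2 makes that idea quantitative and extends it to Lipschitz functions. The wave packet is the usual ansatz in polar coordinates, as in [BD]. Detecting travel times through disjoint supports comes from [SU2]. Here a boundary pairing replaces the reflected waves and high-order expansions used there.

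## 2. Standard facts

Constants, including those in $O(\cdot)$, depend only on $(M,g)$, $T$ and $M_0$. For the geometric background see [PSU, Chapter 3].

**Geodesics.** Extend $(M,g)$ to simple manifolds $M\Subset N\Subset N'$, each in the interior of the next. Using normal coordinates, regard $N'$ as a subset of $\mathbb R^n$.

In a simple manifold two distinct points are joined by a unique geodesic. It minimizes length, and it can meet the boundary only at its endpoints, transversally. Hence the three manifolds have the same distance function $d$. Also, a geodesic of $N'$ meets $M$ (or $N$) in a single segment, possibly empty or a point.

**Polar coordinates.** For $y\in N$ write $x=\exp_y(r\theta)$, with $\theta$ in the unit sphere $S_y$, and $dv=J_y\,dr\,d\theta$. Then $\nabla r=\partial_r$, $|\nabla r|=1$ and $\Delta r=\partial_r\log J_y$. Moreover,
$$J_y(x)=d(y,x)^{n-1}\,\Theta(y,x),\tag{1}$$
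where $\Theta$, the Jacobian of the exponential map, is smooth and positive on $N\times N$. On a hypersurface transversal to the rays, with area element $d\sigma$,
$$|\partial_\nu r|\,d\sigma=J_y\,d\theta.\tag{2}$$

**Santaló's formula.** For $y\ne z$ in $\partial N$, let $\gamma_{yz}$ be the unit speed geodesic from $y$ to $z$. Put $I\varphi(y,z)=\int_{\gamma_{yz}}\varphi\,ds$. Let $\alpha,\beta\in[0,\pi/2)$ be the angles of $\gamma_{yz}$ with the normal lines at $y$ and $z$. For a bounded measurable function $\Psi$ on the unit sphere bundle,
$$\int_N\int_{S_x}\Psi\,d\theta\,dv=\int_{\partial N\times\partial N}\Big(\int\Psi(\gamma_{yz},\dot\gamma_{yz})\,ds\Big)\,d\mu(y,z).\tag{3}$$
Here, with $\theta=\dot\gamma_{yz}(0)$ and using (2),
$$d\mu=\cos\alpha\,d\theta\,d\sigma(y)=\frac{\cos\alpha\cos\beta}{J_y(z)}\,d\sigma(y)\,d\sigma(z).\tag{4}$$
In particular $\int I\varphi\,d\mu=\omega\int_N\varphi\,dv$, where $\omega=|\mathbb S^{n-1}|$. The mass of $\mu$ is at most $\omega\,\sigma(\partial N)$.

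**Small perturbations.** Call $\tilde g=(1+p)^2g$ *admissible* if $p\in C_c^\infty(N^\circ)$ is real and $\|p\|_{C^2}\le\kappa$. We fix $\kappa\in(0,\frac12]$ so small that admissible metrics are simple on $M$, $N$ and $N'$, with uniform $C^1$ bounds on their exponential maps and the inverses of these maps.

This is possible because simplicity is equivalent to strict convexity together with the absence of trapped geodesics and conjugate points. These conditions persist under a $C^2$-small change of the metric, which changes the geodesic flow only slightly in $C^1$. Objects belonging to $\tilde g$ carry a tilde.

**Duhamel's formula.** Let $X=C^1([0,T];L^2(M))\cap C([0,T];H^2(M))$. The operator $L=\Delta_g+q$ with domain $H^2\cap H_0^1$ is a bounded perturbation of a self-adjoint operator, so $\|e^{itL}\|\le e^{|t|\|q\|_\infty}$. For $G\in C_c^\infty((0,T);L^2)$ and $t_0\in\{0,T\}$, the function
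$$R(t)=i\int_{t_0}^te^{i(t-t')L}G(t')\,dt'$$
is the unique solution in $X$ of $(i\partial_t+\Delta_g+q)R=-G$ with $R|_\Sigma=0$ and $R(t_0)=0$.

The same formula gives $\partial_tR$ in terms of $\partial_tG$. Since $LR=-G-i\partial_tR$, elliptic regularity yields
$$\|R(t)\|_{L^2}\le C\int_0^T\|G\|_{L^2}\,dt',\qquad \|R(t)\|_{H^2}\le C\int_0^T\|\partial_tG\|_{L^2}\,dt'.\tag{5}$$
The constants are uniform over admissible metrics and $\|q\|_\infty\le M_0$. Correcting a smooth extension of $f$ in this way gives the solution $u\in X$ that defines $\Lambda_{g,q}f$.

## 3. The geometric inequality

**Lemma 1.** *Let $\tilde g=(1+p)^2g$ be admissible. Let $F$ be either of the functions $\tilde d-d$ and $Ip$ on $\partial N\times\partial N$. Then*
$$\omega\int_Np^2\,dv\le\int F\,d\tilde\mu-\int F\,d\mu .$$

*Proof.* Let $\gamma$ and $\tilde\gamma$ be the geodesics of the two metrics from $y$ to $z$, and let $ds$ denote $g$-arclength. Each curve minimizes length for its own metric, so
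$$d+\int_{\tilde\gamma}p\,ds\le\int_{\tilde\gamma}(1+p)\,ds=\tilde d\le\int_\gamma(1+p)\,ds=d+Ip.$$
For either choice of $F$, therefore,
$$\int_{\tilde\gamma}p\,ds\le F\le Ip .$$
Integrate the left inequality against $\tilde\mu$ and the right one against $\mu$. Since $d\tilde s=(1+p)\,ds$ and $d\tilde v=(1+p)^n\,dv$, Santaló's formula gives
$$\omega\int_Np(1+p)^{n-1}dv\le\int F\,d\tilde\mu,\qquad \int F\,d\mu\le\omega\int_Np\,dv .$$
Add these inequalities and use $p(1+p)^{n-1}-p=p^2\sum_{k=0}^{n-2}(1+p)^k\ge p^2$. ∎

The choice $F=\tilde d-d$ will give (b) directly. The choice $F=Ip$ gives stability of the ray transform.

**Lemma 2.** *If $\|q\|_{W^{1,\infty}(M)}\le2M_0$, $q=0$ on $\partial M$, and $q$ is extended by zero, then*
$$\|q\|_{L^2}\le C\,\|Iq\|_{L^\infty}^{1/10}.$$

*Proof.* We may assume that $q$ is real. Fix a compact neighbourhood $K\subset N^\circ$ of $M$.

*Step 1: smooth functions.* Let $\varphi\ne0$ be real, smooth and supported in $K$. Apply Lemma 1 with $p=\kappa\varphi/\|\varphi\|_{C^2}$ and $F=Ip$.

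The function $F$ vanishes unless $d(y,z)\ge d(K,\partial N)$. On this compact set of pairs, the density (4) of $\mu$ is continuous and positive. The density of $\tilde\mu$ there is at most $1/\tilde J_y(z)\le C$, by (1). Thus $\tilde\mu\le C\mu$ on this set, and we obtain
$$\|\varphi\|_{L^2}^2\le C\,\|\varphi\|_{C^2}\,\|I\varphi\|_{L^1(\mu)}.\tag{6}$$

*Step 2: mollification.* The function $q$ is Lipschitz on $\mathbb R^n$. Let $q_h=\chi_h*q$, where $\chi_h$ is a standard even mollifier supported in $|\xi|\le h$. Take $h$ small enough that $\operatorname{supp}q_h\subset K$, and put $e=q-q_h$. Then $\|q_h\|_{C^2}\le C/h$ and $|e|\le Ch$. We claim that
$$\|Ie\|_{L^2(\mu)}\le Ch^{5/4}.\tag{7}$$

Apply (3) with $\Psi(x,\theta)$ equal to $e(x)$ times the integral of $e$ over the whole geodesic through $(x,\theta)$. Polar coordinates at $x$ then give
$$\int(Ie)^2d\mu=2\int_Ne(x)\Big(\int_{\mathbb R^n}e(x')k_x(x')\,dx'\Big)dv(x),\qquad k_x=\frac{\zeta\sqrt{\det g}}{J_x},$$
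where $\zeta\in C_c^\infty(N^\circ)$ is fixed and equals 1 on $K$. By (1),
$$|k_x(x')|\le C|x-x'|^{1-n},\qquad|\nabla k_x(x')|\le C|x-x'|^{-n}.$$
Write $D_\xi k=k(\cdot+\xi)-k$. Use the first bound where $|x-x'|\le2|\xi|$ and the second elsewhere. For small $\xi$ this gives
$$\|D_\xi k_x\|_{L^1}\le C|\xi|\log(1/|\xi|)\le C|\xi|^{1/2}.$$

Since $\chi_h$ is even, $e=\frac12\int\chi_h(\xi)\big(2q-q(\cdot+\xi)-q(\cdot-\xi)\big)d\xi$. A translation of the variable $x'$, together with $|D_\xi q|\le C|\xi|$, now gives
$$\int e\,k_x\,dx'=\frac12\int\chi_h(\xi)\int D_\xi q\;D_\xi k_x\,dx'\,d\xi=O(h^{3/2}).$$
As $|e|\le Ch$, this proves (7).

Finally, apply (6) to $q_h$ and write $Iq_h=Iq-Ie$. We get
$$\|q\|_{L^2}^2\le 2\|q_h\|_{L^2}^2+Ch^2\le C\big(h^{-1}\|Iq\|_{L^\infty}+h^{1/4}\big).$$
The resulting bound on $\|q\|_{L^2}^2$ is trivial when $h$ is not small, so it holds for all $h>0$. Take $h=\|Iq\|_{L^\infty}^{4/5}$, or let $h\to0$ if $Iq=0$. ∎

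## 4. The wave packet

We treat the two parts of the theorem together.

- In case (a), let $g_1=g_2=g$, and let $q=q_1-q_2$, extended by zero.
- In case (b), let $q_1=q_2=0$, and let $g_1,g_2$ be $g$ and $cg$ in either order, with $c$ extended by 1. Interpolation between $C^0$ and $C^4$ gives $\|\sqrt c-1\|_{C^2}\le C\varepsilon^{1/2}$ for $\varepsilon\le\frac12$. Fix $\varepsilon$ so that $cg$ is admissible.

In both cases $g_1=g_2$ outside $M$ and near $\partial M$. Let $d_j$ be the distance of $g_j$. Write $\Lambda_j=\Lambda_{g_j,q_j}$ and $\delta=\|\Lambda_1-\Lambda_2\|$.

**Proposition 3.** *On $\partial N\times\partial N$ we have $|Iq|\le C\delta^{1/19}$ in case (a), and $|d_1-d_2|\le C\delta^{1/19}$ in case (b).*

*Proof.* Both quantities are bounded a priori. It therefore suffices to bound them by $C\eta$ whenever
$$0<\eta\le\eta_0\quad\text{and}\quad\delta\le\eta^{19},$$
where $\eta_0$ is a small constant. Put $\lambda=\eta^{-8}$. Fix $y\ne z$ in $\partial N$, and write $z=\exp_y^{g_1}(\ell\theta_0)$ with $\ell=d_1(y,z)$.

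*Step 1: construction.* By rescaling a bump function, choose a real $A\in C_c^\infty(\mathbb R\times S_y)$ supported in $\{|\rho|<\eta,\ |\theta-\theta_0|<\eta\}$, with
$$\iint A(\rho,\theta)^2\,d\rho\,d\theta=1,\qquad\|A\|_{H^m}\le C\eta^{-m}\quad(0\le m\le3).$$
Let $(r_j,\theta_j)$ be the polar coordinates of $g_j$ centred at $y$, with density $J_j$. On $M$ define
$$a_j(\tau,x)=J_j^{-1/2}A(r_j-\tau,\theta_j),\qquad U_j(t,x)=a_j(2\lambda t,x)\,e^{i\lambda(r_j-\lambda t)}.$$
We have $|\nabla r_j|_{g_j}=1$ and $2\partial_\tau a_j+2\partial_{r_j}a_j+a_j\Delta_{g_j}r_j=0$. The terms of order $\lambda^2$ and $\lambda$ therefore cancel, leaving
$$(i\partial_t+\Delta_{g_j})U_j=e^{i\lambda(r_j-\lambda t)}(\Delta_{g_j}a_j)(2\lambda t,x).\tag{8}$$

On $M$ we have $1/C\le r_j\le C$. So, for small $\eta_0$, the time support of $U_j$ is a compact subset of $(0,C/\lambda)\subset(0,T)$.

The $C^4$ bound on the metrics bounds the exponential maps and their inverses in $C^3$. Hence $r_j$, $\theta_j$ and $J_j^{\pm1}$ are bounded in $C^2(M)$, and
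$$\|a_j(\tau)\|_{H^m(M)}+\eta\,\|\partial_\tau a_j(\tau)\|_{H^m(M)}\le C\eta^{-m}\qquad(0\le m\le2).\tag{9}$$
Let $f_j=U_j|_\Sigma\in C_c^\infty(\Sigma)$. By (9) and the trace map $H^1(M)\to L^2(\partial M)$,
$$\|f_j(t)\|_{L^2(\partial M)}\le C\eta^{-1},\qquad\|f_j\|_{L^2(\Sigma)}\le C\lambda^{-1/2}\eta^{-1},\qquad\|f_j\|_{H^1(\Sigma)}\le C\lambda^{3/2}\eta^{-1}.\tag{10}$$

Use Duhamel's formula to correct $U_j$ to exact solutions $u_j=U_j+R_j\in X$, with $R_j|_\Sigma=0$, of
$$(i\partial_t+\Delta_{g_1}+q_1)u_1=0,\quad u_1(0)=0;\qquad(i\partial_t+\Delta_{g_2}+\bar q_2)u_2=0,\quad u_2(T)=0.$$
By (8) and (9), the sources satisfy $\|G_j\|_{L^2}\le C\eta^{-2}$ and $\|\partial_tG_j\|_{L^2}\le C\lambda^2\eta^{-2}$. They vanish for $t\ge C/\lambda$. Thus (5) gives
$$\|R_j(t)\|_{L^2}\le C\eta^{6},\qquad\|R_j(t)\|_{H^2}\le C\eta^{-10}.\tag{11}$$
Apply the trace inequality $\|v\|_{L^2(\partial M)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$ to $\nabla R_j$, and interpolate. This gives
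$$\|\partial_\nu R_j(t)\|_{L^2(\partial M)}\le C\|R_j(t)\|_{L^2}^{1/4}\|R_j(t)\|_{H^2}^{3/4}\le C\eta^{-6}.\tag{12}$$

*Step 2: the boundary pairing is small.* Put
$$B(u,v)=\int_\Sigma(\partial_\nu u\,\bar v-u\,\partial_\nu\bar v)\,d\sigma\,dt,$$
which is the same for both metrics. If $u,v\in X$ and $u(0)=v(T)=0$, Green's formula reads
$$B(u,v)=\int_0^T\!\!\int_M\Big((i\partial_t+\Delta_{g_j})u\cdot\bar v-u\cdot\overline{(i\partial_t+\Delta_{g_j})v}\Big)dv_{g_j}\,dt.\tag{13}$$
Let $w$ be the solution that defines $\Lambda_2f_1$. By (13), $B(w,u_2)=0$. Since $u_1-w=0$ on $\Sigma$,
$$B(u_1,u_2)=B(u_1-w,u_2)=\int_\Sigma(\Lambda_1-\Lambda_2)f_1\cdot\bar f_2\,d\sigma\,dt.$$
By (10), it follows that
$$\lambda\,|B(u_1,u_2)|\le C\delta\lambda^2\eta^{-2}\le C\eta.\tag{14}$$
We now evaluate this pairing in the interior for (a), and on the boundary for (b).

*Step 3: case (a).* Here $U_1=U_2=:U$, and (13) gives $B(u_1,u_2)=-\int_0^T\!\int_M q\,u_1\bar u_2\,dv\,dt$.

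By (9) and (11), replacing $u_1\bar u_2$ by $|U|^2$ changes this integral by $O(\lambda^{-1}\eta^6+\eta^{12})$, which is $O(\eta/\lambda)$. So (14) and polar coordinates give
$$O(\eta)=2\lambda\int_0^T\!\!\int_Mq\,|U|^2\,dv\,dt=\iint A(\rho,\theta)^2\Big(\int_0^\infty q(\exp_yr\theta)\,dr\Big)d\rho\,d\theta .$$
The function $q\circ\exp_y$, extended by zero, is Lipschitz with bounded support. Hence the inner integral equals $Iq(y,z)+O(\eta)$ on the support of $A$. Since $\iint A^2=1$, we conclude that $|Iq(y,z)|\le C\eta$.

*Step 4: case (b).* Suppose that $d_2(y,z)>d_1(y,z)+C_1\eta$, with $C_1$ a large constant. We show that the two packets then enter $M$ together but do not overlap when they leave, and that this contradicts (14).

For $|\theta-\theta_0|<\eta$, consider the ray $\gamma_\theta(r)=\exp_y^{g_1}(r\theta)$. For $0\le r\le\ell$ it stays within $C\eta$ of $\gamma_{\theta_0}(r)\in N$, and hence stays in $N'$. The point $\gamma_\theta(\ell)$ is within $C\eta$ of $z$, so it lies outside $M$. As $r_2-r_1$ is uniformly Lipschitz, we can fix $C_1$ so that
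$$r_2-r_1>2\eta\quad\text{at }\gamma_\theta(\ell).$$

On any part of $\gamma_\theta$ outside $M^\circ$, the function $r_2-r_1$ is nonincreasing. Indeed, $r_1$ grows at rate 1, while $r_2$ grows at rate at most 1 because the metrics agree there. But $r_2-r_1=0$ at $y$. The ray must therefore cross $M^\circ$ before $r=\ell$. It meets $\partial M$ exactly at an entry point $x_-(\theta)$ and an exit point $x_+(\theta)$, both transversally, and
$$r_2-r_1>2\eta\quad\text{at }x_+(\theta).$$

Only the points $x_\pm(\theta)$ with $|\theta-\theta_0|<\eta$ can contribute to $B(U_1,U_2)$.

- At $x_+(\theta)$ the integrand vanishes for all $t$, because $U_j$ is supported in $|r_j-2\lambda t|<\eta$.
- The metrics agree near the segment of $\gamma_\theta$ from $y$ to $x_-(\theta)$. So their polar coordinates and densities agree near $x_-(\theta)$, and $U_1=U_2$ there. Since $a_1$ is real, the integrand at $x_-(\theta)$ is $2i\lambda\,a_1^2\,\partial_\nu r_1$, with $\partial_\nu r_1<0$.

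Using (2) and the substitution $\rho=r_1-2\lambda t$, we find
$$B(U_1,U_2)=-i\iint A^2\,d\rho\,d\theta=-i.$$
On the other hand, (10) and (12) give
$$B(u_1,u_2)-B(U_1,U_2)=\int_\Sigma(\partial_\nu R_1\,\bar f_2-f_1\,\partial_\nu\bar R_2)\,d\sigma\,dt=O(\lambda^{-1}\eta^{-6}\eta^{-1})=O(\eta).$$
With (14) this yields $1\le C\eta$, which is false for small $\eta_0$. Hence $d_2(y,z)\le d_1(y,z)+C_1\eta$. Exchanging $g_1$ and $g_2$ gives the reverse inequality. ∎

## 5. Proof of the theorem

**(a)** By Lemma 2 and Proposition 3,
$$\|q_1-q_2\|_{L^2}\le C\|Iq\|_{L^\infty}^{1/10}\le C\delta^{1/190}.$$

**(b)** Apply Lemma 1 with $p=\sqrt c-1$ and $F=\tilde d-d$. Both $\mu$ and $\tilde\mu$ have mass at most $\omega\,\sigma(\partial N)$. By Proposition 3,
$$\|1-c\|_{L^2}^2\le C\|p\|_{L^2}^2\le C\sup_{\partial N\times\partial N}|\tilde d-d|\le C\delta^{1/19}.\qquad∎$$
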